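\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\qed{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Noise-induced stabilization\\ and transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an entire function, let $W$ be a complex Brownian motion and let $\sigma>0$.
Herzog and Mattingly proved that solutions of $dZ=f(Z)\,dt+\sigma\,dW$ do not explode when $f$ is a polynomial.
It is shown here that this does not extend to all entire functions, and that the growth at which it
breaks down is $\log M(r,f)\asymp\log r\log\log r$. There is no explosion if
$\liminf\log M(r,f)/(\log r\log\log r)<1/\log 4$. For $f(z)=\prod_{j\ge1}(1-ze^{-\gamma^j})^2$, where this quotient
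tends to $2/\log\gamma$, explosion is almost sure if $1<\gamma<4/3$ and has probability zero if $\gamma\ge4/3$.\\
MSC 2020: 60H10, 30D15, 37F75.
\end{abstract}

\section{Introduction}

Let $f$ be entire, let $W=W^1+iW^2$, where $W^1$ and $W^2$ are independent standard real Brownian motions, and let $\sigma>0$.
The equation
\begin{equation}\label{sde}
dZ_t=f(Z_t)\,dt+\sigma\,dW_t,\qquad Z_0=z_0\in\C,
\end{equation}
has a unique solution up to the time $\tau_\infty=\lim_{R\to\infty}\inf\{t:|Z_t|\ge R\}$. The solution \textit{explodes} if
$\tau_\infty<\infty$, and (\ref{sde}) is \textit{non-explosive} if this event has probability zero for every $z_0$.

If $f$ is a polynomial of degree at least two then some trajectories of $\dot z=f(z)$ reach infinity in finite time.
Wehr asked whether noise removes this blow-up. Special cases were treated in \cite{AKM,GHW}, among other papers, and the
question was answered by Herzog and Mattingly.

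\begin{thm}[\cite{HM1,HM2}]\label{thmA}
Let $f$ be a polynomial of degree at least two and let $\sigma>0$. Then (\ref{sde}) is non-explosive and has a unique
invariant probability measure.
\end{thm}

For general planar vector fields, noise may prevent explosion or cause it \cite{Sch}, and explosion can survive the
addition of noise even if the field is a polynomial in $z$ and $\bar z$ \cite{BHW}. Moreover, Theorem \ref{thmA} concerns
one initial point at a time: the associated stochastic flow need not be globally defined \cite{LS}.

The problem considered here is whether noise prevents explosion for every entire $f$. The deterministic theory makes this
plausible. Langley proved that if $f$ is transcendental then infinitely many trajectories of $\dot z=f(z)$ reach infinity in
finite time \cite{La1}, but also that such trajectories are, in a suitable sense, rare \cite{La2}, as they are for polynomials.
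The proof of Theorem \ref{thmA} builds Lyapunov functions from the leading term of $f$, and
the transcendental case does not appear to have been treated.

It turns out that the answer is negative, and that the growth needed for a counterexample can be found up to a constant
factor. Write $M(r,f)$ for the maximum modulus.

\begin{thm}\label{thm1}
Let $f$ be an entire function with
\begin{equation}\label{slow}
\liminf_{r\to\infty}\frac{\log M(r,f)}{\log r\,\log\log r}<\frac1{\log4}.
\end{equation}
Then (\ref{sde}) is non-explosive for every $\sigma>0$.
\end{thm}

\begin{thm}\label{thm2}
Let $\gamma>1$ and $\sigma>0$, and let $f$ be the function
$$
F_\gamma(z)=\prod_{j=1}^\infty\left(1-\frac z{a_j}\right)^2,\qquad a_j=\exp(\gamma^j).
$$
(a) If $\gamma<4/3$ then for every $z_0\in\C$ the solution of (\ref{sde}) explodes almost surely.\\
(b) If $\gamma\ge4/3$ then (\ref{sde}) is non-explosive.
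\end{thm}

For $a_k\le r<a_{k+1}$ one has $\log M(r,F_\gamma)=2\sum_j\log(1+r/a_j)=2k\log r+O(\log r)$, so that
$$
\log M(r,F_\gamma)\sim\frac2{\log\gamma}\,\log r\,\log\log r .
$$
Thus Theorem \ref{thm1} becomes false if $1/\log4$ is replaced by any number greater than $2/\log(4/3)$.
The best constant is not determined here.

The explosion in (a) depends on the noise. A deterministic trajectory on the positive real axis never passes the next zero of
$F_\gamma$. The noise carries the solution through the double zero $a_k$, after which it makes a great many rapid loops
which return to $a_k$, until one of them leads to $a_{k+1}$ instead. A return from there is very unlikely, and
for $\gamma<4/3$ the successive waiting times have finite sum.

The method also covers some functions of much faster growth.

\begin{thm}\label{thm3}
Let $f$ be an entire function such that $|f'|/(1+|f|)$ is bounded. Then (\ref{sde}) is non-explosive for every $\sigma>0$.
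\end{thm}

This applies to $e^z$ and $\sin z$. It also applies to all polynomials, and so gives a short proof of the first assertion of
Theorem \ref{thmA}, though not of the second.

All three proofs estimate the occupation density of $Z$ with respect to the measure $|f|^{-2}dx\,dy$, which is preserved by the
deterministic flow. For polynomials this weight corresponds to the decay of the invariant density found in \cite{HM1,HM2}.
The proof of Theorem \ref{thm3} ends with a version of the classical length-area argument used for Gross's star theorem \cite{Nev}.
That of Theorem \ref{thm1} uses regions in which $f$ behaves like a monomial, as in the Wiman-Valiron theory \cite{Hay2}; under
(\ref{slow}) these regions may be taken to be whole annuli.

\section{The Green function}

The process $Z_{t/\sigma^2}$ solves (\ref{sde}) with $f$ and $\sigma$ replaced by $f/\sigma^2$ and $1$. Hence it will be assumed
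that $\sigma=1$, and Theorem \ref{thm2} will be proved for every positive multiple of $F_\gamma$.

Write $z=x+iy$, and $B(a,r)$ for the open disc of centre $a$ and radius $r$. Integrals over plane sets are with respect to
area, and $c,C$ denote positive constants which may change from line to line. Regard $f$ as a vector field, so that
$f\cdot\nabla=(\re f)\partial_x+(\im f)\partial_y$ and ${\rm div}\,f=2\,\re f'$. The generator of $Z$ and its adjoint are
$$
Lv=\tfrac12\Delta v+f\cdot\nabla v,\qquad L^*v=\tfrac12\Delta v-{\rm div}(vf).
$$

Let $D$ be a bounded open set satisfying an exterior cone condition at each boundary point. Let $z_0\in D$ and $\lambda\ge1$, and
let $\tau$ be the exit time of $Z$ from $D$. The Dirichlet Green function $g\ge0$ of $\lambda-L$ in $D$, with pole $z_0$, is characterised by
$$
\int_Dg\psi=\E\int_0^\tau e^{-\lambda t}\psi(Z_t)\,dt
$$
for bounded Borel $\psi$. The following facts are standard (see \cite{Pin} and \cite[Ch. 8]{GT}). The function $g$ is smooth and
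satisfies $L^*g=\lambda g$ in $D\setminus\{z_0\}$, and it tends to $0$ at $\partial D$. Moreover,
\begin{equation}\label{mass}
\lambda\int_Dg=1-\E e^{-\lambda\tau}\le1,
\end{equation}
and Dynkin's formula
\begin{equation}\label{dynkin}
\E\left[e^{-\lambda\tau}v(Z_\tau)\right]=v(z_0)+\int_Dg\,(L-\lambda)v
\end{equation}
holds for $v\in C(\overline D)\cap C^2(D)$ with $Lv$ bounded.

Away from the zeros of $f$, the field $f/|f|^2=1/\bar f$ has divergence zero and $\Delta|f|^{-2}=4|f'/f|^2|f|^{-2}$.
Hence, away from these zeros and $z_0$, the function
$$
q=|f|^2g
$$
satisfies $\A q=\lambda q$, where
\begin{equation}\label{Adef}
\A v=\tfrac12\Delta v-f\cdot\nabla v-2\nabla\log|f|\cdot\nabla v+2\left|\frac{f'}f\right|^2v .
\end{equation}
The advantage of $\A$ over $L^*$ is that its coefficient of order zero involves $f'/f$ in place of $f'$.

\begin{lem}\label{harnack}
Suppose that $B(z,4\rho)\subseteq D\setminus\{z_0\}$, that $\rho|f|\le1$ on this disc and that $\lambda\rho^2\le1$. Then,
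with an absolute constant $C_0$,
$$
\sup_{B(z,\rho)}g\le C_0\inf_{B(z,\rho)}g\le C_0\rho^{-2}.
$$
\end{lem}
\textit{Proof.} After rescaling by $\rho$, the first inequality is Harnack's inequality \cite[Theorem 8.20]{GT}. The second
follows from (\ref{mass}).
\qed

\begin{lem}\label{compare}
Let $\Omega$ be a bounded open set. Let $\mathcal P$ be $L^*$, or let $\mathcal P$ be $\A$ and $f\ne0$ on $\overline\Omega$.
Suppose that some smooth $h>0$ on $\overline\Omega$ satisfies $(\mathcal P-\lambda)h\le0$.
If $v\in C(\overline\Omega)\cap C^2(\Omega)$ has $(\mathcal P-\lambda)v\ge0$ in $\Omega$ and $v\le0$ on $\partial\Omega$, then $v\le0$ in $\Omega$.
\end{lem}
\textit{Proof.} The quotient $v/h$ is a subsolution of an elliptic operator whose coefficient of order zero is
$(\mathcal P-\lambda)h/h\le0$. Apply the weak maximum principle.
\qed

\begin{lem}\label{exit}
Suppose that $D\subseteq B(0,2R)$ and $|z_0|\le R$, and let $D'=\{z\in D:|z|>R\}$. Then, with an absolute constant $C$,
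$$
\E\left[e^{-\lambda\tau};\,|Z_\tau|=2R\right]\le\frac C{R^2}+\frac CR\int_{D'}g|f| .
$$
In particular, if $q\le Q$ and $|f|\ge m>0$ on $D'$, then the left side is at most $CR^{-2}+CRQ/m$.
\end{lem}
\textit{Proof.} Apply (\ref{mass}) and (\ref{dynkin}) with $v(z)=\chi(|z|/R)$, where $\chi\ge0$ is a fixed smooth function
with $\chi=0$ on $[0,1]$ and $\chi(2)=1$.
\qed

When $D=B(0,2R)$, the left side in Lemma \ref{exit} is at least $\E e^{-\lambda\tau_\infty}$. To rule out explosion it
therefore suffices to show that, for fixed $z_0$ and $\lambda$, the right side tends to $0$ along a sequence $R\to\infty$.

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

\textit{Proof of Theorem \ref{thm3}.} Let $\omega=(1+|f|^2)^{-1}$. Then
$$
{\rm div}(\omega f)=2\omega^2\re f',\qquad \Delta\omega=4|f'|^2(|f|^2-1)\omega^3\le4|f'|^2\omega^2 .
$$
The hypothesis thus gives $L^*\omega\le\lambda\omega$ on $\C$ for some $\lambda\ge1$.

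Let $g_R$ be the Green function for $B(0,2R)$, with $R$ large. By Lemma \ref{harnack} the $g_R$ are uniformly bounded on the
circle $|z-z_0|=1$. Lemma \ref{compare} then gives $g_R\le C\omega$, and so $g_R|f|^2\le C$, for $|z-z_0|\ge1$.
As $R\to\infty$ the $g_R$ increase to a function $g_\infty$, which is integrable by (\ref{mass}). The Cauchy-Schwarz inequality now yields
$$
\frac1R\int_{R<|z|<2R}g_R|f|\le C\left(\int_{|z|>R}g_\infty\right)^{1/2}\to0,
$$
and Lemma \ref{exit} completes the proof.
\qed

In proving Theorem \ref{thm1} it may now be assumed that $f$ is transcendental.

\begin{lem}\label{annuli}
Let $f$ be a transcendental entire function satisfying (\ref{slow}). Then there exist $\kappa>4$, a sequence $s\to\infty$ and
integers $m=m(s)\ge0$ such that, uniformly for $s/2\le|z|\le2s^\kappa$,
\begin{equation}\label{mono}
|f(z)|\sim M(s,f)\left|\frac zs\right|^m,\qquad \frac{f'(z)}{f(z)}=o(1).
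\end{equation}
Moreover, $M(s,f)\le Cs^m$.
\end{lem}
\textit{Proof.} Choose $c_1$ greater than the lower limit in (\ref{slow}), together with $0<\delta<1$ and $\alpha>4$, such that
$c_1\log\alpha<1-\delta$. Take a large $R$ with $\log M(R,f)\le c_1\log R\log\log R$ and set $S=R^\delta$. Let $n(r)$ be the
number of zeros of $f$ in $|z|\le r$, counting multiplicity. Jensen's formula gives
$$
n(S)\le\frac{c_1}{1-\delta}\log\log R+O(1).
$$
The largest integer $J$ with $\exp(\alpha^J)\le S$ is $(\log\log R)/\log\alpha+O(1)$. Hence, for some fixed $\varepsilon>0$, at least
$\varepsilon J$ of the annuli $\exp(\alpha^j)<|z|\le\exp(\alpha^{j+1})$, $0\le j<J$, contain no zeros. Let $r<|z|\le r^\alpha$ be
the outermost of these. Then $\log r\ge\alpha^{\varepsilon J-1}$, so that $r\to\infty$ with $R$ and
$n(S)+\log M(S,f)\le(\log r)^C$.

The differentiated Poisson-Jensen formula \cite{Hay1} gives
$$
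\frac{f'(z)}{f(z)}=\sum_{|a|\le S,\ f(a)=0}\frac1{z-a}+O\left(\frac{(\log r)^C}S\right)\qquad\hbox{for }|z|\le S/2 .
$$
Fix $\eta>0$ with $\kappa=(\alpha-\eta)/(1+\eta)>4$, and put $s=r^{1+\eta}$ and $m=n(r)$. Then
$$
\frac{zf'(z)}{f(z)}=m+O\left(r^{-\eta}(\log r)^C\right)\qquad\hbox{for }s/2\le|z|\le2s^\kappa ,
$$
and (\ref{mono}) follows by integration. Finally, (\ref{mono}) and Jensen's formula on $|z|=s$ give $\log M(s,f)\le m\log s+O(1)$.
\qed

\textit{Proof of Theorem \ref{thm1}.} Take a large $s$ as in Lemma \ref{annuli}, and let $M=M(s,f)$, $R=s^\kappa$, $D=B(0,2R)$ and $\lambda=1$.
Lemma \ref{harnack} with $\rho=1/(2M)$ gives $g\le CM^2$, and so $q\le CM^4$, on $|z|=s$.
By (\ref{Adef}) and (\ref{mono}), Lemma \ref{compare} applies in $s<|z|<2R$ with $\mathcal P=\A$ and $h=1$. Hence $q\le CM^4$
throughout this annulus. For $R\le|z|\le2R$, Lemma \ref{annuli} also gives
$$
|f(z)|\ge\tfrac12Ms^{(\kappa-1)m}\ge cM^\kappa .
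$$
Lemma \ref{exit} now shows that $\E e^{-\tau_\infty}\le CR^{-2}+Cs^\kappa M^{4-\kappa}$. This tends to $0$, because $\kappa>4$ and
$M(s,f)$ grows faster than every power of $s$.
\qed

\section{Estimates for the functions $F_\gamma$}

For the rest of the paper $f$ is a fixed positive multiple of $F_\gamma$. The integer $k$ is large, constants do not depend on $k$,
and $o(1)$ refers to $k\to\infty$. Set
$$
K_k=\tfrac12f''(a_k)>0,\qquad r_k=k^3K_k^{-1/3}.
$$
Apart from a constant factor, $f(z)$ equals
$$
\frac{(z-a_k)^2}{a_k^2}\prod_{j<k}\frac{z^2}{a_j^2}\cdot\prod_{j<k}\left(1-\frac{a_j}z\right)^2\prod_{j>k}\left(1-\frac z{a_j}\right)^2 .
$$
Since $a_{j+1}/a_j\to\infty$, the moduli of the last two products lie between positive constants for $a_k/4\le|z|\le3a_{k+1}/4$. It follows that
\begin{equation}\label{K}
\log K_k=2\gamma^k\left(k-2-\frac1{\gamma-1}\right)+O(1)
\end{equation}
and
\begin{equation}\label{size}
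|f(z)|\asymp K_k\left|\frac z{a_k}\right|^{2k-2}|z-a_k|^2\qquad\hbox{for }\frac{a_k}4\le|z|\le\frac{3a_{k+1}}4 .
\end{equation}
In particular, for every fixed $N$,
\begin{equation}\label{scales}
K_{k+1}=K_k^{\gamma+o(1)},\qquad a_{k+2}=K_k^{o(1)},\qquad \exp(k^N)=o(a_k).
\end{equation}
The formula $f'/f=\sum_j2/(z-a_j)$ gives, for $w=z-a_k$ and $0<|w|\le3$,
\begin{equation}\label{local}
f(z)=(1+o(1))K_kw^2,\qquad \frac{f'(z)}{f(z)}=\frac2w+o(1).
\end{equation}
If $|z|\ge a_k/4$ and $|z-a_j|\ge1$ for all $j$, then
\begin{equation}\label{away}
|f(z)|\ge K_k^{1-o(1)},\qquad |f(z)|\ge|z|^2,\qquad \left|\frac{f'(z)}{f(z)}\right|\le C .
\end{equation}
Here the first two inequalities come from (\ref{size}) and (\ref{scales}), used with the index $n\ge k$ for which $a_n/4\le|z|<a_{n+1}/4$.

\begin{lem}\label{super}
If $k_0$ is large then there exist $\lambda\ge1$ and a smooth function $h$ on
$$
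G=\{z:|z|\ge a_{k_0}/2\}\setminus\bigcup_{k\ge k_0}B(a_k,r_k)
$$
such that $1/2\le h\le2$ and $(\A-\lambda)h\le0$ on $G$.
\end{lem}
\textit{Proof.} For $r_k\le|w|\le2$, where $w=z-a_k$, let
$$
H_k(z)=-\frac1{|w|^2}\,\re\frac w{f(z)} .
$$
By (\ref{local}), the derivatives of $H_k$ of order $j=0,1,2$ are $O(K_k^{-1}|w|^{-3-j})$, which is $o(|w|^{-j})$.
Since $\re(w/f)$ and $\re(f/w)$ have the same sign,
$$
|w|^2f\cdot\nabla H_k=\re\left(\frac{wf'}f-1\right)+2\,\re\frac wf\;\re\frac fw\ge1-o(1).
$$
Take a smooth $\chi$ which equals $1$ on $B(0,1)$ and has compact support in $B(0,2)$, and put
$$
h(z)=1+10\sum_{k\ge k_0}\chi(z-a_k)H_k(z).
$$
Then $1/2\le h\le2$ on $G$. For $r_k\le|w|\le1$, (\ref{Adef}) and (\ref{local}) give $|w|^2\A h\le-10+8+o(1)<0$.
For $1\le|w|\le2$ one has $|f||\nabla h|\le C$ and so $\A h\le C$. On the rest of $G$, (\ref{away}) gives $\A h=2|f'/f|^2\le C$.
Any sufficiently large $\lambda$ will therefore do.
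\qed

From now on $\lambda$ is fixed as in Lemma \ref{super}.

\vspace{.1in}
\textit{Proof of Theorem \ref{thm2}(b).} Given $z_0$, take $k_0$ so large that $|z_0|+1<a_{k_0}/2$. Let $R=a_{k+1}/4$ and $D=B(0,2R)$.
By Lemma \ref{harnack}, $q\le C$ on $|z|=a_{k_0}/2$. For $k_0\le j\le k$, (\ref{local}) gives $|f|\le Cj^6K_j^{1/3}$ on $B(a_j,2r_j)$, and
so Lemma \ref{harnack} gives $q\le Cj^{24}K_j^{4/3}$ on $|z-a_j|=r_j$. Lemmas \ref{compare} and \ref{super} now show that
$q\le Ck^{24}K_k^{4/3}$ on $D\cap G$.

For $R\le|z|\le2R$, (\ref{size}) gives $|f|\ge c\,16^{-k}K_{k+1}a_{k+1}^2$. Hence, by Lemma \ref{exit},
$$
\E e^{-\lambda\tau_\infty}\le o(1)+\frac{C^kK_k^{4/3}}{K_{k+1}a_{k+1}} .
$$
By (\ref{K}), the logarithm of the last term is asymptotic to $(8/3-2\gamma)k\gamma^k$ if $\gamma>4/3$, and equals $-3\gamma^{k+1}+O(k)$ if
$\gamma=4/3$. In both cases it tends to $-\infty$.
\qed

\section{Two tubes and a barrier}

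In this section and the next, write $a=a_k$, $K=K_k$ and $r=r_k$. The first lemma concerns two thin regions about the real axis, one
leading into $a$ and the other leading out. For each choice of sign, let $\xi=\pm(x-a)$ and $\Lambda=\Lambda^\pm$, where
$$
\Lambda^-=\frac{3a}4,\qquad \Lambda^+=\frac{a_{k+1}}2-a .
$$
Define
$$
\beta(\xi)=\frac{k^2}\xi\exp\left(\frac{k^2\xi}\Lambda\right),\qquad u=y\beta(\xi),\qquad
\phi=u^2+\frac1{k^2}\left(1-\frac r\xi\right)+e^{\xi-\Lambda},
$$
and
$$
T^-=\{z:\,r<\xi<\Lambda^-,\ |u|<1\},\qquad T^+=\{z:\,3r<\xi<\Lambda^+,\ |u|<1\}.
$$
Let $I^\pm$ be the closed vertical side of $T^\pm$ nearest to $a$. Then $0\le\phi\le3$ on the closure of $T^\pm$, and $\phi\ge1$ on
$\partial T^\pm\setminus I^\pm$.

\begin{lem}\label{tubes}
For large $k$ one has $f(z)=f(x)(1+O(1/k))$ on $T^\pm$, and
$$
L\phi\le-\lambda\quad\hbox{on }T^-,\qquad (\A-\lambda)(1-\phi)\ge0\quad\hbox{on }T^+ .
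$$
\end{lem}
\textit{Proof.} On both tubes $|y|\le\xi/k^2$. Consider the series $f'/f=\sum_j2/(z-a_j)$. On $T^-$ the terms with $j\ne k$ have sum
$O(k/\Lambda)$. On $T^+$ the terms with $j<k$ have positive real part and modulus at most $2/\xi$, while those with $j>k$ have sum $O(1/\Lambda)$.
Hence
\begin{equation}\label{logder}
\left|\frac{f'}f\right|\le\frac{Ck}\xi,\qquad \pm\re\frac{f'}f\ge\frac1\xi-\frac{Ck}\Lambda\qquad\hbox{on }T^\pm .
\end{equation}
Integrate along the vertical segment from $x$, where $f(x)>0$, to $z$. The first inequality gives $f(z)=f(x)(1+O(1/k))$.
In particular $\tan(\arg f)$ is $\arg f$ multiplied by a number in $[1,2]$. Since $\partial_y\arg f=\re(f'/f)$, the second inequality then gives
$$
\pm\frac{\im f}{y\,\re f}\ge\frac1\xi-\frac{Ck}\Lambda\qquad(y\ne0).
$$
Consequently, for large $k$,
$$
\pm f\cdot\nabla(u^2)=2u^2\,\re f\left(\pm\frac{\im f}{y\,\re f}-\frac1\xi+\frac{k^2}\Lambda\right)\ge0 .
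$$
By (\ref{size}), $\re f\ge cK\xi^2e^{-Ck\xi/\Lambda}$ on both tubes. As $\pm f\cdot\nabla\xi=\re f$, it follows that
$$
\pm f\cdot\nabla\phi\ge\frac{r\,\re f}{k^2\xi^2}\ge ckK^{2/3}e^{-Ck\xi/\Lambda}.
$$
If $r\le\xi\le1$ then $k^2\xi/\Lambda=o(1)$ and $1+\beta^2\le CK^{2/3}/k^2$. If $1\le\xi\le\Lambda$ then $1+\beta^2\le e^{3k^2}=K^{o(1)}$.
In either case, for large $k$,
\begin{equation}\label{drift}
\pm f\cdot\nabla\phi\ge k^2(1+\beta^2).
\end{equation}

It remains to bound the other terms. Since $k^2/\xi\le\beta$, one has $|\beta'|\le C\beta^2$ and $|\beta''|\le C\beta^3$, while
$|f'/f|\le C\beta$ by (\ref{logder}). Using $|y|\beta\le1$ gives $|\nabla\phi|\le C(1+\beta)$ and $|\Delta\phi|\le C(1+\beta^2)$. Hence
$L\phi$ and $(\A-\lambda)(1-\phi)$ are both of the form $f\cdot\nabla\phi+O(1+\beta^2)$, and the lemma follows from (\ref{drift}).
\qed

The second lemma will prevent the solution from returning to earlier zeros. It uses a curve on which $f$ is positive, so that
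the flow crosses it from left to right. From now on let
$$
R=a_{k+2}/4=K^{o(1)} .
$$

\begin{lem}\label{barrier}
For large $k$ there exists an open set $U$, with smooth boundary, such that
$$
B(a,1)\cup T^+\subseteq U\subseteq\{z:|z|>a/4\}.
$$
There is also a $C^2$ function $v_0\ge0$ on $\overline U$ with $v_0=0$ on $B(a,1)$, $v_0=1$ on $\partial U$, and
$Lv_0\le K^{-1/3}$ on $U\cap B(0,2R)$.
\end{lem}
\textit{Proof.} On the slit plane $\Sigma=\C\setminus((-\infty,a_{k-1}]\cup[a,\infty))$ define, with principal arguments,
$$
V(z)=2\sum_{j<k}\arg(z-a_j)+2\sum_{j\ge k}\arg(a_j-z).
$$
This is a harmonic branch of $\arg f$ and is odd in $y$. Thus $\Theta=V/y$ extends to a smooth function on $\Sigma$, even in $y$, and
\begin{equation}\label{thetax}
\Theta_x=\frac1y\,\im\frac{f'}f=-2\sum_j\frac1{|z-a_j|^2}<0 .
\end{equation}
Three estimates are needed, and it suffices to check each of them for $y>0$.

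(i) If $x\ge a-1$ and $|y|\le1$ then $\Theta\le-1$. Indeed, $\arg(a-z)\le-\arctan y\le-\pi y/4$, the terms with $j>k$ are negative,
and $\arg(z-a_j)\le2y/a$ for $j<k$.

(ii) If $|z|\le a/4$ then $\Theta\ge1/a$. Indeed, $\arg(z-a_j)\ge y/|z-a_j|\ge2y/a$ for $j<k$, while $|\arg(a_j-z)|\le2y/a_j$ for $j\ge k$.

(iii) If $x\le0$ and $|y|\le1$ then $\Theta>0$, since $V\ge\pi(k-1)-o(1)$.

Let $U=\{z\in\Sigma:\Theta<0\}\cup[a,\infty)$. By (i)--(iii), $U$ is open, contains $B(a,1)$ and lies in $|z|>a/4$. Its boundary is the
set $\{\Theta=0\}$, which is smooth by (\ref{thetax}). On the upper half of $T^+$, Lemma \ref{tubes} gives $V=-2\pi+O(1/k)$, and so $T^+\subseteq U$.

Put $\delta=R^{-4}$ and let $Y$ be the set of $z\in\Sigma\cap B(0,2R)$ with $-\delta\le\Theta\le0$. By (i)--(iii), the points of $Y$ have
distance at least $1$ from the slits. Now $V=O(k)$ on $\Sigma\cap B(0,3R)$. Interior estimates for harmonic functions show that the first and second derivatives of $\Theta$
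are $O(k)$ on $Y$; for $|y|\le1/4$ use $\Theta=\int_0^1V_y(x+ity)\,dt$. Also $|V|\le2R^{-3}$ on $Y$. Thus (\ref{thetax}) gives
$$
f\cdot\nabla\Theta=|f|(\Theta_x\cos V+\Theta_y\sin V)\le|f|\left(-cR^{-2}+CkR^{-3}\right)\qquad\hbox{on }Y,
$$
and so $L\Theta\le-K^{1/2}$ on $Y$, by (\ref{away}).

Let $p=\max\{0,1+\Theta/\delta\}$, with $p=0$ on $[a,\infty)$, and set $v_0=p^3$. Then $Lv_0=0$ at points of $U\cap B(0,2R)$ outside $Y$. On $Y$,
$$
Lv_0=\frac{3p^2}\delta L\Theta+\frac{3p}{\delta^2}|\nabla\Theta|^2
\le-\frac{3K^{1/2}}\delta p^2+\frac{Ck^2}{\delta^2}p\le\frac{Ck^4}{\delta^3K^{1/2}}=K^{-1/2+o(1)} .
$$
The remaining properties of $v_0$ follow from (i) and the definition.
\qed

\section{Proof of Theorem \ref{thm2}(a)}

Assume that $1<\gamma<4/3$. Define closed discs and squares by
$$
B_k=\{z:|z-a_k|\le2r_k\},\qquad S_k=\{z:\,0\le x-a_k/2\le2,\ |y|\le1\}.
$$
Let $\tau(E)$ denote the hitting time of a closed set $E$, taken to be $\infty$ if $E$ is not hit before $\tau_\infty$.

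\begin{lem}\label{in}
If $k$ is large and $z_0\in S_k$, then $\E e^{-\lambda\tau(B_k)}\ge1-2k^{-2}$.
\end{lem}
\textit{Proof.} By (\ref{scales}), $z_0\in T^-$ and $\phi(z_0)\le2k^{-2}$. Let $\tau$ be the exit time from $T^-$. Lemma \ref{tubes} and
It\^o's formula give
$$
\P(Z_\tau\notin I^-)+\lambda\E\tau\le\E\phi(Z_\tau)+\lambda\E\tau\le2k^{-2}.
$$
The result follows, since $I^-\subseteq B_k$ and $e^{-\lambda\tau}\ge1-\lambda\tau$.
\qed

The main step is the passage from one zero to the next. A large value of $q$ near $a_k$ would be carried along $T^+$ and would make the
probability of hitting $S_{k+1}$ exceed $1$. This bounds $q$, and hence the time spent near $a_k$.

\begin{lem}\label{out}
If $k$ is large and $z_0\in B_k$, then $\E e^{-\lambda\tau(S_{k+1}\cup B_{k+1})}\ge1-k^{-2}$.
\end{lem}
\textit{Proof.} With $U$ as in Lemma \ref{barrier}, let
$$
D=(U\cap B(0,2R))\setminus(S_{k+1}\cup B_{k+1}).
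$$
This set satisfies the exterior cone condition and contains $B(a,1)$ and $T^+$. Let $\tau$ and $g$ be its exit time and Green function,
and let $Q$ be the maximum of $q=|f|^2g$ on the annulus
$$
N=\{z:3r\le|z-a|\le4r\}.
$$
The closure of $D\setminus B(a,3r)$ lies in $G$, and $q$ vanishes on $\partial D$. Lemmas \ref{compare} and \ref{super} therefore give
\begin{equation}\label{upper}
q\le2Qh\le4Q\qquad\hbox{on }D\setminus B(a,3r).
\end{equation}

The first task is to estimate $Q$. By (\ref{local}),
\begin{equation}\label{core}
|f|\le Ck^6K^{1/3}\qquad\hbox{on }B(a,5r),
\end{equation}
and the values of $|f|$ on $N$ are comparable with each other. Lemma \ref{harnack} applies about every point of $N$ with $\rho=ck^{-6}K^{-1/3}$,
and any two points of $N$ are linked by a chain of $O(r/\rho)=O(k^9)$ such discs. Hence $q\ge q_*$ on $N$, where $q_*=Q\exp(-Ck^9)$.
Since $I^+\subseteq N$, the function $q_*(1-\phi)-q$ is non-positive on $\partial T^+$. Lemmas \ref{compare}, \ref{super} and \ref{tubes} give
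\begin{equation}\label{lower}
q\ge q_*(1-\phi)\qquad\hbox{on }T^+ .
\end{equation}

Let $b=a_{k+1}/2$ and $\psi=x-b+1-y^2$, and let $P=\{z:\psi>0,\ x<b\}$. Then $P\subseteq T^+$ by (\ref{scales}), and $P$ is bounded
by an arc of the parabola $\psi=0$ and the left side of $S_{k+1}$. Define $v_1=\psi^3$ on $\overline P$ and $v_1=0$ on the rest of $\overline D$.
This function is admissible in (\ref{dynkin}), and $0\le v_1\le1$. On $P$ one has $f=(1+o(1))f(b)$, by (\ref{logder}), and so
$$
(L-\lambda)v_1\ge3\psi^2(\re f-2|\im f|-1)-\lambda\psi^3\ge\psi^2|f| .
$$
The disc $B(b-1/2,1/8)$ lies in $P$, and on it $\psi\ge1/4$ and $1-\phi=1-e^{x-b}-o(1)\ge1/4$. Thus (\ref{dynkin}) and (\ref{lower}) yield
$$
1\ge\int_P\frac{q\psi^2}{|f|}\ge\frac{cq_*}{f(b)} .
$$
Since $f(b)\le CK_{k+1}a_{k+1}^2$ by (\ref{size}), it follows from (\ref{scales}) that
\begin{equation}\label{Q}
Q\le K^{\gamma+o(1)} .
\end{equation}

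The next task is to estimate the integral of $g$. By (\ref{local}), for $j=k,k+1$, the integral of $|f|^{-2}$ over $r_j\le|z-a_j|\le1$ is at most
$CK_j^{-2}r_j^{-2}\le CK^{-4/3}$. By (\ref{away}), its integral over the part of $D$ at distance at least $1$ from the zeros is at most $K^{-2+o(1)}$.
Hence (\ref{upper}) and (\ref{Q}) give
\begin{equation}\label{outer}
\int_{D\setminus B(a,3r)}g\le K^{\gamma-4/3+o(1)} .
\end{equation}
To deal with $B(a,3r)$, take a fixed smooth $\chi\ge0$ which equals $1$ on $B(0,3)$ and has compact support in $B(0,4)$, and set
$$
\mu=k^7K^{1/3},\qquad v_2(z)=\frac1{\mu^2}\,\chi\left(\frac{z-a}r\right)e^{\mu(x-a+3r)} .
$$
Then $\mu r=k^{10}$. By (\ref{core}), $(L-\lambda)v_2\ge1/4$ on $B(a,3r)$ and $|(L-\lambda)v_2|\le C\exp(7k^{10})$ on $N$.
Formula (\ref{dynkin}) gives $\int_Dg\,(L-\lambda)v_2=-v_2(z_0)\le0$, and so
$$
\int_{B(a,3r)}g\le C\exp(7k^{10})\int_Ng .
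$$
Together with (\ref{mass}), (\ref{scales}) and (\ref{outer}), this shows that
\begin{equation}\label{time}
1-\E e^{-\lambda\tau}\le K^{\gamma-4/3+o(1)} .
\end{equation}

Finally, consider the two unwanted ways of leaving $D$. Applying (\ref{dynkin}) to the function $v_0$ of Lemma \ref{barrier} gives
\begin{equation}\label{back}
\E\left[e^{-\lambda\tau};\,Z_\tau\in\partial U\right]\le K^{-1/3}.
\end{equation}
For $R\le|z|\le2R$, (\ref{away}) with $k+2$ in place of $k$ gives $|f|\ge K^{\gamma^2-o(1)}$. So, by Lemma \ref{exit}, (\ref{upper}) and (\ref{Q}),
\begin{equation}\label{far}
\E\left[e^{-\lambda\tau};\,|Z_\tau|=2R\right]\le CR^{-2}+K^{\gamma-\gamma^2+o(1)} .
\end{equation}
Since $1<\gamma<4/3$, the right sides of (\ref{time}), (\ref{back}) and (\ref{far}) are all $o(k^{-2})$, uniformly for $z_0\in B_k$.
The rest of $\partial D$ lies in $S_{k+1}\cup B_{k+1}$, and the lemma is proved.
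\qed

By Lemmas \ref{in} and \ref{out} and the strong Markov property, $\E e^{-\lambda\tau(B_{k+1})}\ge1-3k^{-2}$ for large $k$ and $z_0\in B_k$.
Iterating gives $k_1\ge k_0$ such that
$$
\E e^{-\lambda\tau(B_n)}\ge\prod_{j\ge k_1}(1-3j^{-2})\ge\frac12\qquad\hbox{for }n>k\ge k_1,\ z_0\in B_k .
$$
Since the $B_n$ tend to infinity, $\E e^{-\lambda\tau_\infty}\ge1/2$ for these $z_0$. Thus the probability $\pi(z)$ of explosion from $z$ is at
least $1/2$ on $B_k$, for every $k\ge k_1$.

The probability of hitting $B_{k_1}$ before leaving $B(0,2a_{k_1})$ is a continuous function of the starting point, and is positive in that disc by
the strong maximum principle. Hence $\pi\ge c_2>0$ on the closed set
$$
E=\{z:|z|\le a_{k_1}/2\}\cup\bigcup_{k\ge k_1}B_k .
$$
All residues of $1/f$ are real, so $X=\re\int dz/f$ is a single-valued harmonic function on $\C\setminus E$, with $LX=1$ and $|\nabla X|=1/|f|$.
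The second inequality of (\ref{away}) shows that $X$ is bounded outside the discs $B(a_k,1)$, and by (\ref{local}) its oscillation on
$B(a_k,1)\setminus B_k$ is $O(1/(K_kr_k))=o(1)$. So $X$ is bounded on $\C\setminus E$, and It\^o's formula gives
$$
\E\min\{\tau(E),\tau_\infty\}\le2\sup|X|<\infty\qquad\hbox{for }z_0\notin E .
$$
Therefore the solution almost surely either explodes or hits $E$, and $\pi\ge c_2$ on all of $\C$.

Now take any $z_0$, and let $(\mathcal F_t)$ be the filtration of $W$. On the event $\{\tau_\infty=\infty\}$,
$$
\P(\tau_\infty<\infty\mid\mathcal F_n)=\pi(Z_n)\ge c_2\qquad\hbox{for all }n .
$$
By L\'evy's zero-one law, the left side tends to $0$ almost surely on this event. The event thus has probability zero, which proves
Theorem \ref{thm2}(a).
\qed

\noindent
\textit{Remark.} Let $c^*$ be the supremum of the numbers which can replace $1/\log4$ in Theorem \ref{thm1}. The results above show that
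$$
\frac1{\log4}\le c^*\le\frac2{\log(4/3)} .
$$
The value $4/3$ is exact for the family $F_\gamma$, but other arrangements of zeros may give a smaller upper bound, and neither
inequality is claimed to be sharp.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AKM}
A. Athreya, T. Kolba and J.C. Mattingly, Propagating Lyapunov functions to prove noise-induced stabilization,
\textit{Electron. J. Probab.} 17 (2012); arXiv:1111.1755.
\bibitem{BHW}
J. Birrell, D.P. Herzog and J. Wehr, The transition from ergodic to explosive behavior in a family of stochastic differential equations,
\textit{Stochastic Process. Appl.} 122 (2012), 1519-1539.
\bibitem{GHW}
K. Gaw\c{e}dzki, D.P. Herzog and J. Wehr, Ergodic properties of a model for turbulent dispersion of inertial particles,
\textit{Comm. Math. Phys.} 308 (2011), 49-80.
\bibitem{GT}
D. Gilbarg and N.S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd edition, (Springer, Berlin, 1983).
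\bibitem{Hay1}
W.K. Hayman, \textit{Meromorphic functions}, (Clarendon Press, Oxford, 1964).
\bibitem{Hay2}
W.K. Hayman, The local growth of power series: a survey of the Wiman-Valiron method, \textit{Canad. Math. Bull.} 17 (1974), 317-358.
\bibitem{HM1}
D.P. Herzog and J.C. Mattingly, Noise-induced stabilization of planar flows I, \textit{Electron. J. Probab.} 20 (2015); arXiv:1404.0957.
\bibitem{HM2}
D.P. Herzog and J.C. Mattingly, Noise-induced stabilization of planar flows II, \textit{Electron. J. Probab.} 20 (2015); arXiv:1404.0955.
\bibitem{La1}
J.K. Langley, Trajectories escaping to infinity in finite time, \textit{Proc. Amer. Math. Soc.} 145 (2017), 2107-2117.
\bibitem{La2}
J.K. Langley, Complex flows, escape to infinity and a question of Rubel, \textit{Ann. Fenn. Math.} 47 (2022), 885-894.
\bibitem{LS}
M. Leimbach and M. Scheutzow, Blow-up of a stable stochastic differential equation,
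\textit{J. Dynam. Differential Equations} 29 (2017), 345-353.
\bibitem{Nev}
R. Nevanlinna, \textit{Analytic functions}, (Springer, Berlin, 1970).
\bibitem{Pin}
R.G. Pinsky, \textit{Positive harmonic functions and diffusion}, (Cambridge University Press, Cambridge, 1995).
\bibitem{Sch}
M. Scheutzow, Stabilization and destabilization by noise in the plane, \textit{Stochastic Anal. Appl.} 11 (1993), 97-113.
\end{thebibliography}
}
\end{document}
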